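\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cot}{\mathrm{Cot}}
\newcommand{\Cogen}{\mathrm{Cogen}_{*}}

\begin{document}
\title{Sigma-cotorsion modules and rings via finite supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E10, 16E30, 16D90, 16L30}
\keywords{$n$-$\Sigma$-cotorsion module, definable closure, left $n$-perfect ring, left weakly $n$-$\Sigma$-cotorsion ring}

\begin{abstract}
Cort\'es-Izurdiaga, Estrada and Fresneda proved that if all direct sums of copies of a module have cotorsion dimension at most $n$, then so do all modules in its definable closure. We give a self-contained proof that takes place inside a single free resolution. It treats all $n\geq0$ at once and does not assume the case $n=0$, which is a theorem of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek. We also show that the resulting characterization of left $n$-perfect rings follows directly from a short argument with triangular matrices.
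\end{abstract}

\maketitle

\section{Introduction}

By the work of Bass \cite{Bass}, a ring is left perfect exactly when its flat left modules are projective, that is, when all its left modules are cotorsion. Guil Asensio and Herzog \cite{GH} showed that it suffices for the free modules to be cotorsion. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem~3.3]{SS20} later found a general theorem behind this fact: if all direct sums of copies of a module $M$ are cotorsion, then the definable closure of $M$ consists of cotorsion modules. An earlier treatment is the manuscript \cite{St}.

Cort\'es-Izurdiaga, Estrada and Fresneda \cite{CEF} extended these results to finite cotorsion dimension. They call $M$ \emph{$n$-$\Sigma$-cotorsion} when each direct sum $M^{(I)}$ has cotorsion dimension at most $n$. Their main result, \cite[Theorem~3.7]{CEF}, is the following (Theorem~\ref{thm:main} below).

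\medskip\noindent
\textbf{Definable closures of $n$-$\Sigma$-cotorsion modules.}
Over any ring and for any $n\geq0$, all modules in the definable closure of an $n$-$\Sigma$-cotorsion module have cotorsion dimension at most $n$.
\medskip

From it they derive two theorems on rings, \cite[Theorems~4.2 and~5.1]{CEF}, which we state in full as Theorems~\ref{thm:perfect} and~\ref{thm:weak}. Their main content is as follows.

\medskip\noindent
\textbf{Left $n$-perfect rings.}
If one of the left modules $R$, its cotorsion envelope $C(R)$, or its pure-injective envelope $PE(R)$ is $n$-$\Sigma$-cotorsion, then all flat left $R$-modules have projective dimension at most $n$, and conversely.

\medskip\noindent
\textbf{Left weakly $n$-$\Sigma$-cotorsion rings.}
If the character module $R^{+}$ is $n$-$\Sigma$-cotorsion, then all modules in the definable closure of the injective left $R$-modules have cotorsion dimension at most $n$, and conversely.
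\medskip

Our purpose is to give simpler proofs of these three theorems. The proof in \cite{CEF} uses flat Mittag-Leffler modules and a result of Simson \cite{Simson} to build continuous direct systems of syzygies, and then invokes \cite[Proposition~3.2]{SS20}. That proposition rests on the theory of filter-closed classes and almost projective modules, and on a singular compactness theorem for direct systems whose proof fills two sections of \cite{SS20}. The related result of Dai and Zhang \cite[Proposition~1.12]{DZ}, for strongly $\aleph_1$-presented modules, also draws on these tools. We use none of them. Apart from basic facts on $\Ext$ and purity, our main theorem quotes only Lazard's description of flat modules.

The idea is to prove more than the vanishing of $\Ext$. In a suitable free resolution of a flat module, we attach to each basis element $y$ of degree $n$ a finite set $S(y)$ of basis elements of degree $n+1$. We do so in such a way that each cocycle $z$ is the coboundary of a cochain that vanishes at $y$ whenever $z$ vanishes on $S(y)$. We call $S$ a \emph{control}. Controls pass at once to suitable quotients and can be glued along filtrations, so one induction on the size of the basis produces them. Regular and singular cardinals are still treated separately, but the singular case takes two paragraphs.

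The theorem on $n$-perfect rings needs much less. In Section~\ref{sec:rings}, which is independent of Section~\ref{sec:modules}, we prove it without closed unbounded sets and without any distinction between regular and singular cardinals.

Several ingredients are adaptations of known arguments. The division into countable, regular and singular cases is that of \cite{EFS} and \cite{SS20}. Lemma~\ref{lem:countable} is a cochain version of an argument of Bazzoni and Herbera \cite{BH}, and Lemma~\ref{lem:club} of one of Eklof and Fuchs \cite{EF}. The singular step adapts Hodges' proof \cite{Hodges} of Shelah's compactness theorem \cite{Shelah}. Controls make explicit the kind of uniformity obtained from filter products in \cite[Section~2]{SS08}. In Section~\ref{sec:rings}, the bound on the projective dimension of a direct limit goes back to Osofsky \cite{Osofsky}, and the ordering of a basis uses Kaplansky's closure argument \cite{Kaplansky}, as in the colouring number of Erd\H{o}s and Hajnal \cite{EH}. What we contribute is the use of controls as the inductive invariant, and the direct argument of Section~\ref{sec:rings}.

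\section{Preliminaries}

We fix a unital ring $R$ and an integer $n\geq0$, and work with left $R$-modules. The class $\Cot_n$ of modules of cotorsion dimension at most $n$ consists of those $N$ with $\Ext^{n+1}_R(F,N)=0$ for all flat $F$. Syzygies of flat modules are flat, so the higher $\Ext$ groups then vanish too. Hence $\Cot_n$ is closed under cokernels of monomorphisms.

A submodule $N\subseteq L$ is \emph{pure} if each finite system of $R$-linear equations with constants in $N$ that is solvable in $L$ is solvable in $N$. We write $\Cogen(M)$ for the class of modules that embed purely in some power $M^I$; it contains every $M^{(I)}$. The \emph{definable closure} $\langle M\rangle$ is the least class that contains $M$ and is closed under products, pure submodules and direct limits. The next three lemmas are standard.

\begin{lemma}\label{lem:definable}
Each module in $\langle M\rangle$ has the form $B/A$ with $B\in\Cogen(M)$ and $A$ pure in $B$.
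\end{lemma}

\begin{proof}
The modules of this form include $M$ and are closed under products. If $B'/A$ is pure in $B/A$, then $B'$ is pure in $B$, so they are also closed under pure submodules and pure quotients. Finally, a direct limit is a pure quotient of a direct sum, which is pure in the product.
\end{proof}

A \emph{based complex} is a chain complex of free modules with a basis chosen in each degree. We identify it with the disjoint union $\Omega$ of these bases, and call the basis elements of degree $k$ its \emph{$k$-cells}. A \emph{subcomplex} is a subset $A\subseteq\Omega$ that contains all cells occurring in $\partial x$ for $x\in A$. Unions and intersections of subcomplexes are subcomplexes. If $A\subseteq B$ are subcomplexes, then $B/A$ is a based complex with basis $B\setminus A$, and it depends only on the set $B\setminus A$. A \emph{filtration} of $\Omega$ is an increasing chain $(A_\alpha)_{\alpha\leq\gamma}$ of subcomplexes with $A_0=\emptyset$, $A_\gamma=\Omega$, and unions at limit ordinals. Its \emph{factors} are the complexes $A_{\alpha+1}/A_\alpha$.

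A \emph{$k$-cochain} with values in a module $N$ is a function from the $k$-cells to $N$, extended linearly. We put $du=u\circ\partial$ and write $H^k(\Omega;N)$ for the cohomology. If $du=z$, we call $u$ a \emph{primitive} of $z$. The cochains on $B/A$ are the cochains on $B$ that vanish on $A$.

\begin{lemma}[Eklof's lemma for complexes]\label{lem:eklof}
If $H^k(-;N)$ vanishes on all factors of a filtration of $\Omega$, then $H^k(\Omega;N)=0$.
\end{lemma}

\begin{proof}
Given a $k$-cocycle $z$, we build a primitive along the filtration, taking unions at limit steps. Let $u$ be a primitive of $z$ on $A_\alpha$, extended by zero to $A_{\alpha+1}$. Then $z-du$ is a cocycle on $A_{\alpha+1}/A_\alpha$, where it has a primitive $v$. The cochain $u+v$ agrees with $u$ on $A_\alpha$ and is a primitive of $z$ on $A_{\alpha+1}$.
\end{proof}

By Lazard's theorem \cite{Lazard}, every flat module is the limit of a direct system $(P_i,f_{ji})$ of finitely generated free modules over a directed poset $\Lambda$. Fix a basis of each $P_i$. The \emph{bar complex} $\Omega_\Lambda$ is the based complex with $\bigoplus_{i_0\leq\dots\leq i_k}P_{i_0}$ in degree $k\geq0$ and
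\[
\partial(p;i_0,\dots,i_k)=(f_{i_1i_0}(p);i_1,\dots,i_k)+\sum_{j=1}^{k}(-1)^j(p;i_0,\dots,\widehat{i_j},\dots,i_k).
\]
For $J\subseteq\Lambda$, the cells with all their indices in $J$ form a subcomplex $\Omega_J$.

\begin{lemma}\label{lem:bar}
If $J$ is directed, then $\Omega_J$ is a free resolution of the flat module $F_J=\varinjlim_{j\in J}P_j$. Hence $H^k(\Omega_J;N)=\Ext^k_R(F_J,N)$.
\end{lemma}

\begin{proof}
If $J$ has a greatest element $t$, then appending $t$ to the list of indices, with sign $(-1)^{k+1}$ in degree $k$, contracts the augmented complex $\Omega_J\to P_t$. In general, take the direct limit over $t\in J$ of the complexes belonging to the sets $\{j\in J\mid j\leq t\}$.
\end{proof}

\section{\texorpdfstring{$n$-$\Sigma$}{n-Sigma}-cotorsion modules}\label{sec:modules}

In this section $M$ is a fixed module. All cocycles have degree $n+1$, so all primitives have degree $n$.

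\begin{definition}\label{def:control}
Let $\Omega$ be a based complex.
\begin{enumerate}
\item $\Omega$ is \emph{$\Sigma$-exact} if $H^{n+1}(\Omega;M^{(I)})=0$ for all sets $I$.
\item A \emph{control} of $\Omega$ assigns to each $n$-cell $y$ a finite set $S(y)$ of $(n+1)$-cells, subject to the following condition. For every $N\in\Cogen(M)$, every $N$-valued cocycle $z$ has an $N$-valued primitive $u$ such that
\begin{equation}\label{eq:control}
u(y)=0\quad\text{whenever $z$ vanishes on $S(y)$.}\tag{$*$}
\end{equation}
If a control exists, $\Omega$ is \emph{controlled}. A set $A$ of cells is \emph{$S$-closed} if $S(y)\subseteq A$ for all $y\in A$ at which $S$ is defined.
\end{enumerate}
\end{definition}

Controlled complexes are $\Sigma$-exact. Our goal is a converse for complexes with enough $\Sigma$-exact subcomplexes. We begin with the formal properties of the two notions.

\begin{lemma}\label{lem:sub}
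Let $A\subseteq D\subseteq B$ be subcomplexes, with $D$ $\Sigma$-exact.
\begin{enumerate}
\item Every $M^{(I)}$-valued cocycle on $D$ extends to one on $B$.
\item If $B/A$ is $\Sigma$-exact, then so is $D/A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend a primitive by zero and apply $d$. For (2), a cocycle on $D/A$ extends by (1) to a cocycle on $B/A$. Take a primitive of the latter and restrict it to $D$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\Omega$ be a based complex.
\begin{enumerate}
\item If $S$ is a control of $\Omega$ and $A$ is an $S$-closed subcomplex, then $\Omega/A$ is controlled.
\item If $\Omega$ has a filtration with controlled factors, then $\Omega$ is controlled.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $z$ vanishes on $A$, then so does any primitive satisfying \eqref{eq:control}. Hence $y\mapsto S(y)\setminus A$ is a control of $\Omega/A$.

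(2) Let $S_\alpha$ be a control of $A_{\alpha+1}/A_\alpha$. For an $n$-cell $y\in A_{\alpha+1}\setminus A_\alpha$, let $T(y)$ be the finite set of cells of $A_\alpha$ that occur in $\partial x$ for some $x\in S_\alpha(y)$. By recursion on $\alpha$, define the finite set
\[
S(y)=S_\alpha(y)\cup\bigcup_{y'\in T(y)}S(y').
\]
Given $z$, build a primitive as in Lemma~\ref{lem:eklof}, choosing each primitive $v$ of $z-du$ by means of $S_\alpha$. We check \eqref{eq:control} by induction on $\alpha$. If $z$ vanishes on $S(y)$, then $u$ vanishes on $T(y)$ by the inductive hypothesis. Thus both $z$ and $du$ vanish on $S_\alpha(y)$, and so $(u+v)(y)=v(y)=0$.
\end{proof}

The next two lemmas exploit the fact that elements of a direct sum have finite support.

\begin{lemma}\label{lem:countable}
A $\Sigma$-exact complex with countably many cells is controlled.
\end{lemma}

\begin{proof}
Let $Y$ be a finite set of $n$-cells. We claim that there is a finite set $X$ of $(n+1)$-cells such that each $M$-valued cocycle vanishing on $X$ has a primitive vanishing on $Y$. Otherwise, enumerate the $(n+1)$-cells and choose for each $j<\omega$ a cocycle $w_j$ that vanishes on the first $j$ of them and has no primitive vanishing on $Y$. Then $(w_j)_j$ is an $M^{(\omega)}$-valued cocycle, so it has an $M^{(\omega)}$-valued primitive $(v_j)_j$. Since $Y$ is finite, almost all $v_j$ vanish on $Y$, a contradiction.

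Write the sets of $n$-cells and of $(n+1)$-cells as increasing unions of finite sets $Y_m$ and $X_m$, with $Y_0=X_0=\emptyset$, such that each pair $(Y_m,X_m)$ is as in the claim. Arguing in each coordinate, we see that these pairs also work for every power $M^I$.

Let $N$ be pure in $M^I$, and let $z_0=z$ be an $N$-valued cocycle. Suppose that $z_m$ is an $N$-valued cocycle vanishing on $X_m$. The conditions
\[
u_m=0\ \text{ on }Y_m,\qquad du_m=z_m\ \text{ on }X_{m+1}
\]
form a finite linear system with constants in $N$, which is solvable in $M^I$. By purity, some $N$-valued cochain $u_m$ satisfies them; we take $u_m=0$ if $z_m$ vanishes on $X_{m+1}$. Then $z_{m+1}=z_m-du_m$ vanishes on $X_{m+1}$, and we continue.

The sum $u=\sum_m u_m$ is finite at each cell, and $du=z$. If $z$ vanishes on $X_m$, then $u_0=\dots=u_{m-1}=0$, so $u$ vanishes on $Y_m$. We therefore obtain a control by setting $S(y)=X_m$, where $m$ is least with $y\in Y_m$.
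\end{proof}

\begin{lemma}\label{lem:club}
Let $\lambda$ be a regular uncountable cardinal. Let $(A_\alpha)_{\alpha\leq\lambda}$ be a filtration in which every $A_\alpha$ is $\Sigma$-exact and $|A_\alpha|<\lambda$ for $\alpha<\lambda$. Then $A_{\alpha+1}/A_\alpha$ is $\Sigma$-exact for all $\alpha$ in a closed unbounded subset of $\lambda$.
\end{lemma}

\begin{proof}
For each $\alpha<\lambda$, choose a direct sum $G_\alpha$ of copies of $M$ and a $G_\alpha$-valued cocycle $w_\alpha$ on $A_{\alpha+1}/A_\alpha$. If this factor is not $\Sigma$-exact, choose them so that $w_\alpha$ has no primitive on it. Put $G_{<\alpha}=\bigoplus_{\beta<\alpha}G_\beta$.

We construct $G_{<\alpha}$-valued cocycles $z_\alpha$ on $A_\alpha$, each extending the earlier ones. Start with $z_0=0$ and take unions at limits. To obtain $z_{\alpha+1}$, extend $z_\alpha$ to a $G_{<\alpha}$-valued cocycle on $A_{\alpha+1}$ by Lemma~\ref{lem:sub}(1), and add $w_\alpha$ as the $G_\alpha$-component.

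Let $u$ be a $G_{<\lambda}$-valued primitive of $z_\lambda$. By regularity, for each $\beta<\lambda$ there is $f(\beta)<\lambda$ with $u(A_\beta)\subseteq G_{<f(\beta)}$. The limit ordinals $\alpha<\lambda$ closed under $f$ form a closed unbounded set. For such an $\alpha$, the $G_\alpha$-component of $u$ vanishes on $A_\alpha$, so it is a primitive of $w_\alpha$ on $A_{\alpha+1}/A_\alpha$. By the choice of $w_\alpha$, this factor is $\Sigma$-exact.
\end{proof}

Suppose that $h$ assigns a countable set $h(E)\subseteq\Omega$ to each nonempty finite set $E\subseteq\Omega$. Call $A\subseteq\Omega$ \emph{$h$-closed}, or just \emph{closed}, if $h(E)\subseteq A$ for all such $E\subseteq A$. The sets $\emptyset$ and $\Omega$ are closed, as are intersections and directed unions of closed sets. The closure of a set $X$ is the union of the closures of its finite subsets, and has cardinality at most $|X|+\aleph_0$.

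\begin{proposition}\label{prop:control}
If every $h$-closed subset of $\Omega$ is a $\Sigma$-exact subcomplex, then $\Omega$ is controlled.
\end{proposition}

\begin{proof}
We use induction on $\kappa=|\Omega|$, for all pairs $(\Omega,h)$ at once. By Lemma~\ref{lem:countable}, we may assume that $\kappa$ is uncountable.

\smallskip\noindent
\emph{Step 1. If $A\subseteq B$ are closed, $|B|<\kappa$ and $B/A$ is $\Sigma$-exact, then $B/A$ is controlled.}

By induction, $A$ has a control $S$. For $X\subseteq B$, let $\overline X\subseteq B$ be the least set containing $X$ that is both $h$-closed and $S$-closed. Put $h'(E)=\overline E\setminus A$ for nonempty finite $E\subseteq B\setminus A$. It suffices to show that $(B/A,h')$ satisfies the hypothesis of the proposition.

Let $X\subseteq B\setminus A$ be $h'$-closed, and put $D=\overline X$. Since $D$ is the union of the sets $\overline E$ with $E\subseteq X$ finite, we have $D\setminus A=X$. Thus $X$ is the subcomplex $D/(D\cap A)$ of $B/A$. The complex $A/(D\cap A)$ is $\Sigma$-exact by Lemma~\ref{lem:glue}(1), and $B/A$ is $\Sigma$-exact by assumption. The long exact cohomology sequence shows that $B/(D\cap A)$ is $\Sigma$-exact. By Lemma~\ref{lem:sub}(2), so is $D/(D\cap A)$.

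\smallskip
For a regular uncountable $\lambda\leq\kappa$, call a closed set $A$ with $|A|<\lambda$ \emph{$\lambda$-good} if $B/A$ is $\Sigma$-exact for every closed $B\supseteq A$ with $|B|<\lambda$. Such quotients are controlled, by Step~1. The empty set is $\lambda$-good.

\smallskip\noindent
\emph{Step 2. Any set $\{x_\alpha\mid\alpha<\lambda\}$ of cells lies in the union of a continuous chain of $\lambda$-good sets that has length $\lambda$ and starts at $\emptyset$.}

We build a continuous chain of closed sets $A_\alpha$ of cardinality less than $\lambda$, with $A_0=\emptyset$. If $A_\alpha$ is not $\lambda$-good, choose a closed set $B$ that witnesses this; otherwise put $B=A_\alpha$. Let $A_{\alpha+1}$ be the closure of $B\cup\{x_\alpha\}$. By Lemma~\ref{lem:sub}(2), if $A_{\alpha+1}/A_\alpha$ is $\Sigma$-exact, then so is $B/A_\alpha$, and hence $A_\alpha$ is $\lambda$-good. By Lemma~\ref{lem:club}, this happens on a closed unbounded set of indices. Keep these indices and $0$.

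\smallskip\noindent
\emph{Step 3. The case of regular $\kappa$.}

Step~2 with $\lambda=\kappa$ gives a filtration of $\Omega$ with controlled factors, and Lemma~\ref{lem:glue}(2) applies.

\smallskip\noindent
\emph{Step 4. The case of singular $\kappa$.}

Let $\mu$ be the cofinality of $\kappa$. Write $\Omega=\bigcup_{i<\mu}X_i$ with $|X_i|<\kappa$, and put $\kappa_i=|X_i|+\mu$, so that $\kappa_i^+<\kappa$. By Step~2, each set of at most $\kappa_i$ cells lies in a $\kappa_i^+$-good set. By recursion on $m<\omega$, for all $i<\mu$ simultaneously, we choose $\kappa_i^+$-good sets $\emptyset=B_i^0\subseteq B_i^1\subseteq\cdots$ and controls $S_i^m$ of $B_i^{m+1}/B_i^m$. We require $B_i^{m+1}$ to contain $X_i$, $B_i^m$, and all the sets $S_j^l(y)$ that are defined for $j<\mu$, $l<m$ and $y\in B_i^m$. This is possible because these sets involve at most $\kappa_i$ cells in total.

Each set $\bigcup_m B_i^m$ is then $S_j^l$-closed for all $j$ and $l$. Hence so is each set $D_i=\bigcup_{j<i}\bigcup_m B_j^m$. The subcomplexes $D_i\cup B_i^m$, ordered lexicographically by $(i,m)$ and followed by $\Omega$, form a filtration. Its factor $(D_i\cup B_i^{m+1})/(D_i\cup B_i^m)$ is the quotient of $B_i^{m+1}/B_i^m$ by the $S_i^m$-closed subcomplex $D_i\cap(B_i^{m+1}\setminus B_i^m)$. The two parts of Lemma~\ref{lem:glue} now show that $\Omega$ is controlled.
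\end{proof}

\begin{theorem}\label{thm:main}
If $M$ is $n$-$\Sigma$-cotorsion, then $\langle M\rangle\subseteq\Cot_n$.
\end{theorem}

\begin{proof}
Let $F=\varinjlim_{i\in\Lambda}P_i$ be flat, with bar complex $\Omega_\Lambda$. Fix a function $\Lambda\times\Lambda\to\Lambda$ that selects upper bounds. For a nonempty finite set $E$ of cells, let $J(E)$ be the closure under this function of the set of indices occurring in $E$. Then $J(E)$ is countable and directed, and we put $h(E)=\Omega_{J(E)}$.

A nonempty $h$-closed set $A$ is the directed union of the sets $h(E)$ with $E\subseteq A$. Thus $A=\Omega_J$ for a directed $J\subseteq\Lambda$, and Lemma~\ref{lem:bar} gives
\[
H^{n+1}(A;M^{(I)})=\Ext_R^{n+1}(F_J,M^{(I)})=0.
\]
By Proposition~\ref{prop:control}, $\Omega_\Lambda$ is controlled. In particular, $\Ext_R^{n+1}(F,N)=0$ for all $N\in\Cogen(M)$. As $F$ was arbitrary, $\Cogen(M)\subseteq\Cot_n$. By Lemma~\ref{lem:definable}, each module in $\langle M\rangle$ is the cokernel of a monomorphism between members of $\Cogen(M)$, so it also lies in $\Cot_n$.
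\end{proof}

\section{\texorpdfstring{$n$-$\Sigma$}{n-Sigma}-cotorsion rings}\label{sec:rings}

The ring $R$ is \emph{left $n$-perfect} if its flat modules have projective dimension at most $n$, or equivalently if every module lies in $\Cot_n$. We now prove the characterization of these rings from \cite{CEF}, without using Section~\ref{sec:modules}. It rests on a splitting criterion.

\begin{lemma}\label{lem:split}
Suppose that $R$ is a pure submodule of $M$. If $K$ has projective dimension at most $1$ and $\Ext^1_R(K,M^{(I)})=0$ for all sets $I$, then $K$ is projective.
\end{lemma}

\begin{proof}
After adding a large free module to both terms of a projective resolution, we may write $K=P/Q$, where $P$ and $Q$ are free with bases $Y$ and $X$. Write $x=\sum_y c_{xy}y$ for $x\in X$. By hypothesis, the inclusion $Q=R^{(X)}\to M^{(X)}$ extends to a homomorphism $(g_x)_{x\in X}\colon P\to M^{(X)}$.

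Draw an arrow $x'\to x$ if there is $y\in Y$ with $c_{x'y}\neq0$ and $g_x(y)\neq0$. Only finitely many arrows leave each $x'$. We well-order $X$ in blocks: pick an element not yet listed, list all unlisted elements reachable from it (itself included) in order type at most $\omega$, and repeat. No arrow goes from a block to a later block. Hence, for each $x$, only finitely many $x'\leq x$ satisfy $x'\to x$.

Fix $x$, and consider the following system in unknowns $t_{xy}$, where $y$ runs over those elements of $Y$ with $g_x(y)\neq0$:
\[
\sum_y c_{x'y}t_{xy}=\delta_{x'x}\qquad(x'\leq x).
\]
It is solved in $M$ by $t_{xy}=g_x(y)$, and all but finitely many of its equations read $0=0$. By purity, it has a solution in $R$. Put $t_{xy}=0$ when $g_x(y)=0$.

Now $r(y)=\sum_x t_{xy}x$ is a finite sum and defines a homomorphism $r\colon P\to Q$. For each $x'\in X$, the element $r(x')-x'$ is a linear combination of basis elements smaller than $x'$. Thus $r|_Q$ is unitriangular with respect to a well-ordered basis, and so it is an automorphism of $Q$. Therefore $Q$ is a direct summand of $P$.
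\end{proof}

\begin{proposition}\label{prop:perfect}
If $R$ is a pure submodule of an $n$-$\Sigma$-cotorsion module $M$, then $R$ is left $n$-perfect.
\end{proposition}

\begin{proof}
Write a flat module as $F=\varinjlim_{i\in\Lambda}P_i$, as in Lazard's theorem. We show by induction on $|\Lambda|$ that $F$ has projective dimension at most $n$. If $\Lambda$ is finite, then $F$ is free. Otherwise, $\Lambda$ is the union of a continuous well-ordered chain of directed subsets $J_\alpha$ of smaller cardinality \cite[Lemma~1.6]{AR}, and we may start the chain with $J_0=\emptyset$.

Let $N$ be any module. By induction and Lemma~\ref{lem:bar}, we have $H^k(\Omega_{J_\alpha};N)=0$ for $k>n$. The long exact sequence gives $H^{n+2}(\Omega_{J_{\alpha+1}}/\Omega_{J_\alpha};N)=0$, and Lemma~\ref{lem:eklof} then gives $\Ext_R^{n+2}(F,N)=0$. Hence an $n$th syzygy $K$ of $F$ has projective dimension at most $1$. Moreover, $\Ext^1_R(K,M^{(I)})\cong\Ext^{n+1}_R(F,M^{(I)})=0$. By Lemma~\ref{lem:split}, $K$ is projective.
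\end{proof}

We number the conditions below as in \cite[Theorem~4.2]{CEF}.

\begin{theorem}\label{thm:perfect}
These conditions on $R$ are equivalent:
\begin{enumerate}
\item All cotorsion modules are $n$-$\Sigma$-cotorsion.
\item $\Cot_n$ contains all direct limits of cotorsion modules.
\item The ring $R$ is left $n$-perfect.
\item Direct sums of members of $\Cot_n$ lie in $\Cot_n$.
\item Direct limits of members of $\Cot_n$ lie in $\Cot_n$.
\item The module ${}_RR$ is $n$-$\Sigma$-cotorsion.
\item Its cotorsion envelope $C(R)$ is $n$-$\Sigma$-cotorsion.
\item All pure-injective modules are $n$-$\Sigma$-cotorsion.
\item The pure-injective envelope $PE(R)$ is $n$-$\Sigma$-cotorsion.
\item $\Cot_n$ contains all direct limits of pure-injective modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (3), every module lies in $\Cot_n$, so all the conditions hold. A direct sum is the direct limit of its finite subsums, and pure-injective modules are cotorsion. This gives
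\[
(5)\Rightarrow(4)\Rightarrow(1),\qquad(2)\Rightarrow(1)\Rightarrow(7),\qquad(10)\Rightarrow(8)\Rightarrow(9).
\]
The pure embedding $R\to PE(R)$ factors through $C(R)$, so $R$ is pure in each of $R$, $C(R)$ and $PE(R)$. By Proposition~\ref{prop:perfect}, each of (6), (7) and (9) implies (3).
\end{proof}

\section{Weakly \texorpdfstring{$n$-$\Sigma$}{n-Sigma}-cotorsion rings}

It remains to record the conditions of \cite[Theorem~5.1]{CEF}, which define the \emph{left weakly $n$-$\Sigma$-cotorsion} rings. Here $R^+=\operatorname{Hom}_{\mathbb Z}(R_R,\mathbb Q/\mathbb Z)$. The deduction from Theorem~\ref{thm:main} is the same as in \cite{CEF}.

\begin{theorem}\label{thm:weak}
These conditions on $R$ are equivalent:
\begin{enumerate}
\item All injective modules are $n$-$\Sigma$-cotorsion.
\item The module $R^+$ is $n$-$\Sigma$-cotorsion.
\item $\Cot_n$ contains the definable closure of the class of injective modules.
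\item $\Cot_n$ contains all direct limits of FP-injective modules.
\item $\Cot_n$ contains all direct limits of injective modules.
\item $\Cot_n$ contains all FP-injective modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $R^+$ is an injective cogenerator, each injective module is a summand of a power of $R^+$. Hence the definable closure in (3) is $\langle R^+\rangle$, and Theorem~\ref{thm:main} gives $(2)\Rightarrow(3)$. FP-injective modules are pure in their injective envelopes, and direct sums of injective modules are both FP-injective and direct limits of injective modules. Therefore $(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(1)\Rightarrow(2)$ and $(3)\Rightarrow(6)\Rightarrow(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} Ad\'amek, J. and Rosick\'y, J. \emph{Locally Presentable and Accessible Categories}. London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

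\bibitem{Bass} Bass, H. Finitistic dimension and a homological generalization of semi-primary rings. Trans. Amer. Math. Soc. 95 (1960), 466--488.

\bibitem{BH} Bazzoni, S. and Herbera, D. One dimensional tilting modules are of finite type. Algebr. Represent. Theory 11 (2008), 43--61.

\bibitem{CEF} Cort\'es-Izurdiaga, M., Estrada, S. and Fresneda, J.~M. Weakly Sigma-cotorsion rings. arXiv:2602.11303 (2026).

\bibitem{DZ} Dai, G. and Zhang, X. Mittag-Leffler conditions, Gorenstein modules and homological invariants. arXiv:2608.13898 (2026).

\bibitem{EF} Eklof, P.~C. and Fuchs, L. Baer modules over valuation domains. Ann. Mat. Pura Appl. 150 (1988), 363--373.

\bibitem{EFS} Eklof, P.~C., Fuchs, L. and Shelah, S. Baer modules over domains. Trans. Amer. Math. Soc. 322 (1990), 547--560.

\bibitem{EH} Erd\H{o}s, P. and Hajnal, A. On chromatic number of graphs and set-systems. Acta Math. Acad. Sci. Hungar. 17 (1966), 61--99.

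\bibitem{GH} Guil Asensio, P.~A. and Herzog, I. Sigma-cotorsion rings. Adv. Math. 191 (2005), 11--28.

\bibitem{Hodges} Hodges, W. In singular cardinality, locally free algebras are free. Algebra Universalis 12 (1981), 205--220.

\bibitem{Kaplansky} Kaplansky, I. Projective modules. Ann. of Math. 68 (1958), 372--377.

\bibitem{Lazard} Lazard, D. Autour de la platitude. Bull. Soc. Math. France 97 (1969), 81--128.

\bibitem{Osofsky} Osofsky, B.~L. Upper bounds on homological dimensions. Nagoya Math. J. 32 (1968), 315--322.

\bibitem{SS08} \v{S}aroch, J. and \v{S}\v{t}ov\'{\i}\v{c}ek, J. The countable Telescope Conjecture for module categories. Adv. Math. 219 (2008), 1002--1036.

\bibitem{SS20} \v{S}aroch, J. and \v{S}\v{t}ov\'{\i}\v{c}ek, J. Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules. Selecta Math. (N.S.) 26 (2020), Paper No.~23.

\bibitem{Shelah} Shelah, S. A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals. Israel J. Math. 21 (1975), 319--349.

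\bibitem{Simson} Simson, D. On projective resolutions of flat modules. Colloq. Math. 29 (1974), 209--218.

\bibitem{St} \v{S}\v{t}ov\'{\i}\v{c}ek, J. Sigma-cotorsion modules and definability. Manuscript, \url{https://archive.math.muni.cz/ecc/ECC_papers/Sigma_Stovicek.pdf}.

\end{thebibliography}
\end{document}
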